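\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The lowest points of Siegel's fundamental domain]
{The Lowest Points of Siegel's Fundamental Domain of Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimum of $\det \operatorname{Im}\tau$ on Siegel's
fundamental domain of degree $2$ is $2/3$ and that it is attained only at period
matrices of the Bolza curve. This determines the Hermite constant of
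$\mathrm{Sp}(4)$ for Lagrangian planes, Siegel's constant $\kappa_2$, and the
best lower bound for the eigenvalues of $\operatorname{Im}\tau$.
\end{abstract}

\maketitle

\section{Introduction}
In 1939 Siegel \cite{Siegel} constructed a fundamental domain $\F_g$ for the
modular group of degree $g$ by selecting in each orbit the points $\tau=X+iY$
at which the height $\det Y$ is maximal. Much of the theory of Siegel modular
forms rests on the fact that $Y$ cannot become small on $\F_g$. For $g=1$ the
lowest points are the two corners of the modular figure, at height $\sqrt3/2$.
In this paper we find the lowest points for $g=2$.

Gottschling \cite{Gottschling} determined the walls of $\F_2$ in 1959, and
Hayata, Oda and Yatougo \cite{HOY} computed its $0$-cells. As the walls are
curved, this does not locate the minimum of the height. The classical estimate is
$\det Y\geq 9/16$, cf.\ \cite[\S3]{Klingen}, and the use of Hermite's constant
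in dimension $4$ improves it to $\sqrt{3/8}=0.612\ldots$. The reciprocal of the
minimum is one of the generalized Hermite constants introduced by Watanabe
\cite{Watanabe}. A related quantity is the maximum $\kappa_g$ of $\tr Y^{-1}$ on
$\F_g$, which occurs in Siegel's estimate for the number of Fourier coefficients
that determine a cusp form, see \cite{PY1}. As far as we know, neither constant
has been determined for any $g>1$. The analogous question for Hilbert modular
groups was studied by G\"otzky \cite{Goetzky} and Cohn \cite{Cohn}.

We shall show that on $\F_2$ one has
$$
\det Y\geq \frac23\, ,\qquad \tr Y^{-1}\leq 2\sqrt2\, ,\qquad
Y\geq \frac{\sqrt2}{3}\, 1_2\, .
$$
Each of the three bounds is attained at exactly two points, and both are period
matrices of the Bolza curve $y^2=x^5-x$.

In terms of lattices, the first inequality says that the period lattice of a
principally polarized abelian surface has a Lagrangian sublattice of determinant
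at most $3/2$. The closest earlier result is Rankin's theorem \cite{Rankin} that
a lattice of rank $4$ and determinant $1$ has a sublattice of rank $2$ and
determinant at most $3/2$. Rankin's sublattice need not be Lagrangian. The
Bolza curve is also known to be extremal for the length of the shortest period,
see \cite{BS}.

For the proof we inscribe an ellipsoid in each of the quartic regions
$|\det(\tau-S)|<1$, with $S$ integral. This leads to a covering problem for a
lattice of rank $3$, of which only two layers are needed. For $g\geq3$ we obtain
only estimates; they are given in the last section.

\section{The Fundamental Domain}
The group $\Gamma_g=\mathrm{Sp}(2g,\ZZ)$ acts on the space $\mathfrak H_g$ of
complex symmetric $g\times g$ matrices $\tau=X+iY$ with $Y>0$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have
$\gamma\tau=(a\tau+b)(c\tau+d)^{-1}$ and
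$$
\det\operatorname{Im}(\gamma\tau)=\det Y\,/\,|\det(c\tau+d)|^2 .
$$
We write the entries of a symmetric $2\times2$ matrix $W$ as $w_1,w_{12},w_2$,
and similarly for other letters. The domain $\F_2$ is defined by the conditions
\begin{enumerate}
\item[(i)] $|\det(c\tau+d)|\geq1$ for all $\gamma\in\Gamma_2$;
\item[(ii)] $Y$ is reduced, that is, $0\leq 2y_{12}\leq y_1\leq y_2$;
\item[(iii)] $|x_1|,\ |x_{12}|,\ |x_2|\leq 1/2$.
\end{enumerate}
It meets every orbit \cite[\S3]{Klingen} and is stable under
$\tau\mapsto-\bar\tau$. For the lower bound we use only two special cases of (i).
Taking $c=\mathrm{diag}(1,0)$ and $d=\mathrm{diag}(0,1)$ gives
\begin{equation}\label{rankone}
x_1^2+y_1^2\geq1 ,
\end{equation}
and in particular $y_1\geq\sqrt3/2$. Taking $c=1_2$ gives
\begin{equation}\label{ranktwo}
|\det(\tau-S)|\geq1\qquad\text{for all integral symmetric $S$.}
\end{equation}

To a positive definite $Y$ we attach the quadratic form
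$$
M_Y(W)=\tfrac12\,\det(Y)\,\tr\big((Y^{-1}W)^2\big)
$$
on the space of real symmetric $2\times 2$ matrices. It does not change when $Y$
is multiplied by a positive scalar.

\begin{lemma}\label{ellipsoid}
We have $|\det(W+iY)|\leq\det Y+M_Y(W)$.
\end{lemma}

\begin{proof}
The eigenvalues $\xi_1,\xi_2$ of $Y^{-1}W$ are real, and
$$
|\det(W+iY)|=\det Y\,\sqrt{(1+\xi_1^2)(1+\xi_2^2)}
\leq \det Y\,\Big(1+\frac{\xi_1^2+\xi_2^2}{2}\Big). \qedhere
$$
\end{proof}

\section{The Bolza Point}
We put
$$
A=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad
\omega=\frac{-1+i\sqrt2}{3},\qquad \eta=2\omega+1=\frac{1+2i\sqrt2}{3},
$$
and
$$
\beta=\omega A+1_2=\frac13\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
+i\,\frac{\sqrt2}{3}\begin{pmatrix}2&1\\1&2\end{pmatrix}.
$$
This is a well-known period matrix of the Bolza curve, see for example
\cite{KKK}. Its height is $2/3$. The next lemma is also known; we include a proof
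that does not depend on Gottschling's list of walls.

\begin{lemma}\label{bolza}
The points $\beta$ and $-\bar\beta$ lie in $\F_2$ and are equivalent under
$\Gamma_2$.
\end{lemma}

\begin{proof}
Conditions (ii) and (iii) are clear. Condition (i) is invariant under integral
translations, so we may check it at $\omega A$. For $2\times2$ matrices we have
$$
\det(c\tau+d)=\det c\,\det\tau+\tr(T\tau)+\det d,\qquad T=\adj(d)\,c .
$$
The difference of the off-diagonal entries of $T$ equals that of $cd^{\,t}$,
which is zero. So $T$ is symmetric and $\tr(TA)$ is even. Moreover
$\det(\omega A)=3\omega^2=-\eta$. Hence $\det(c\,\omega A+d)=m+n\eta$ with
integers $m,n$, not both zero, and
$$
|m+n\eta|^2=m^2+\tfrac23\, mn+n^2\geq1 .
$$
Finally, $-(\omega A)^{-1}=-\bar\omega\adj(A)$, and conjugation by
$\mathrm{diag}(1,-1)$ takes this matrix to $-\bar\omega A=-\bar\beta+1_2$.
\end{proof}

\section{A Covering Problem}
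In this section we fix a reduced positive definite matrix $Y$ and a real
symmetric matrix $X$ such that
\begin{equation}\label{setting}
\det Y=\tfrac23,\qquad 0\leq x_1\leq\tfrac12,\qquad x_1^2+y_1^2\geq1 .
\end{equation}
We ask whether $X$ lies in one of the open ellipsoids $M_Y(X-S)<1/3$ with $S$
integral and symmetric. We abbreviate
$$
x=x_1,\qquad u=y_1^2,\qquad r=y_{12}/y_1,\qquad \delta=x-\tfrac13,\qquad
k=\tfrac34\, u .
$$

\begin{lemma}\label{ranges}
We have
$$
0\leq\delta\leq\tfrac16,\qquad \tfrac34\leq1-x^2\leq u\leq\tfrac89,\qquad
\tfrac12-\delta\leq r\leq\tfrac12 .
$$
\end{lemma}

\begin{proof}
Since $y_2\geq y_1$ we have
$$
(1-x^2)(1-r^2)\leq u\,(1-r^2)\leq\det Y=\tfrac23 .
$$
From $r\leq1/2$ we get $u\leq8/9$ and $x\geq1/3$. The logarithm of
$(1-x^2)\big(1-(\frac56-x)^2\big)$ is a concave function of $x$ on
$[\frac13,\frac12]$, with value $\log\frac23$ at both end points. So this product
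is at least $2/3$, and it follows that $r\geq\frac56-x=\frac12-\delta$.
\end{proof}

We now define
$$
R_0=\frac13-\frac{x^2}{3u},\qquad R_1=\frac13-\frac{(1-x)^2}{3u},\qquad
P_j=R_j-\frac k4\quad(j=0,1).
$$
The following lemma contains all the estimates that we need.

\begin{lemma}\label{estimate}
We have $P_0\geq P_1\geq\frac7{16}\,\delta$. Let $\rho\in\{r,1-r\}$ and put
$e=k\rho^2(1-\rho^2)$. If $\delta>0$, then
$$
\sqrt{P_0+e}+\sqrt{P_1}>\rho .
$$
\end{lemma}

\begin{proof}
The inequality $P_0\geq P_1$ holds because $x\leq1-x$. For $u\geq1-x^2$ we have
$$
\frac{\partial P_1}{\partial u}=\frac{(1-x)^2}{3u^2}-\frac3{16}
\leq\frac1{3(1+x)^2}-\frac3{16}\leq0 .
$$
So $P_1$ is at least its value at $u=8/9$, which is
$\frac12\delta-\frac38\delta^2\geq\frac7{16}\delta$.

By Lemma \ref{ranges} we have $\frac13\leq\rho\leq\frac12+\delta\leq\frac23$ and
$\frac9{16}\leq k\leq\frac23$. Therefore
$e\geq\frac9{16}\cdot\frac8{81}=\frac1{18}\geq\frac13\delta$, and
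\begin{equation}\label{first}
P_0+e\geq\big(\tfrac7{16}+\tfrac13\big)\delta\geq\tfrac34\,\delta .
\end{equation}

We need a second lower bound for $P_0+e$. The function $x^2/(3(1-x^2))$ is convex
and takes the values $1/24$ and $1/9$ at $x=1/3$ and $x=1/2$. Hence
$R_0\geq\frac7{24}-\frac5{12}\delta$. Using $k\leq 2/3$ we find
$$
P_0+e=R_0-k\big(\tfrac12-\rho^2\big)^2\geq\rho^2-\phi(\rho)-\tfrac5{12}\,\delta,
$$
where $\phi(\rho)=\frac13\rho^2+\frac23\rho^4-\frac18$. The function $\phi$ is
increasing and convex for $\rho>0$, with $\phi(\frac12)=0$ and
$\phi(\frac23)=\frac{301}{1944}<\frac16$. Thus
$\phi(\rho)\leq\phi(\frac12+\delta)\leq\delta$, and
\begin{equation}\label{second}
P_0+e\geq\rho^2-\tfrac{17}{12}\,\delta .
\end{equation}
We expand the square below, using \eqref{second} for the first term and
\eqref{first} for the mixed term:
$$
\big(\sqrt{P_0+e}+\sqrt{P_1}\big)^2\geq
\rho^2+\Big(-\frac{17}{12}+\frac7{16}+\frac{\sqrt{21}}4\Big)\delta .
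$$
The coefficient of $\delta$ is greater than $1/48$, since $\sqrt{21}>4$.
\end{proof}

\begin{proposition}\label{covering}
Assume \eqref{setting}, and suppose that $M_Y(X-S)\geq1/3$ for all integral
symmetric $S$. Then $Y=\frac{\sqrt2}3A$ and $X+\frac13A$ is integral. In
particular $x_1=1/3$.
\end{proposition}

\begin{proof}
In the basis $(1,0)$, $(-r,1)$ the form $Y$ becomes
$\mathrm{diag}\big(y_1,\,2/(3y_1)\big)$, and a symmetric matrix $W$ gets the
entries
$$
w_1,\qquad p(W)=w_{12}-rw_1,\qquad q(W)=w_2-2rw_{12}+r^2w_1 .
$$
It follows that
\begin{equation}\label{diagonal}
M_Y(W)=\frac{w_1^2}{3u}+p(W)^2+k\,q(W)^2 .
\end{equation}

We consider only the matrices $S$ with $s_1=0$ or $s_1=1$. Their images in the
$(p,q)$-plane form vertical columns, indexed by $m=s_{12}\in\ZZ$:
\begin{align*}
K^0_m&=\{m\}\times(-2rm+\ZZ) &&\text{for $s_1=0$},\\
K^1_m&=\{m-r\}\times(r^2-2rm+\ZZ) &&\text{for $s_1=1$}.
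\end{align*}
Columns of the two kinds alternate. The left neighbour $K^1_m$ of $K^0_m$ is at
distance $r$ and is shifted vertically by $r^2$. The right neighbour $K^1_{m+1}$
is at distance $1-r$ and is shifted by $r^2-2r$, which is congruent to $(1-r)^2$
modulo $1$.

So the point $(p(X),q(X))$ lies in a closed strip of width $\rho\in\{r,1-r\}$,
bounded by a column $K^0_m$ and a column of the second kind that is shifted by
$\rho^2$. Put $z=|p(X)-m|\in[0,\rho]$ and $t_0=q(X)+2rm$, and write $\|\cdot\|$
for the distance to the nearest integer. Applying the hypothesis and
\eqref{diagonal} to these two columns we obtain
\begin{equation}\label{outside}
z^2+k\,\|t_0\|^2\geq R_0,\qquad (\rho-z)^2+k\,\|t_0-\rho^2\|^2\geq R_1 .
\end{equation}
Since $P_0,P_1\geq0$, the function
$$
F(t)=\sqrt{R_0-k\,\|t\|^2}+\sqrt{R_1-k\,\|t-\rho^2\|^2}
$$
is real-valued and continuous, with period $1$. By \eqref{outside} we have
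\begin{equation}\label{small}
F(t_0)\leq z+(\rho-z)=\rho .
\end{equation}

The function $F$ is strictly concave between consecutive points of the set
$(\frac12+\ZZ)\cup(\frac12+\rho^2+\ZZ)$, so it attains its minimum only on this
set. As $\rho^2<1/2$ we have $\|\frac12\pm\rho^2\|=\frac12-\rho^2$, and hence
$$
F(\tfrac12)=\sqrt{P_0}+\sqrt{P_1+e},\qquad
F(\tfrac12+\rho^2)=\sqrt{P_0+e}+\sqrt{P_1}.
$$
Squaring shows that $F(\frac12)\geq F(\frac12+\rho^2)$, with strict inequality
if $P_0>P_1$. If $\delta>0$, then Lemma \ref{estimate} gives $F>\rho$ everywhere,
which contradicts \eqref{small}.

Thus $\delta=0$. By Lemma \ref{ranges} we have $u=8/9$ and $r=\rho=1/2$, and
together with $\det Y=2/3$ this gives $Y=\frac{\sqrt2}3A$. Now $P_0=e=1/8$ and
$P_1=0$. The minimum of $F$ is therefore $1/2$, and it is attained only for
$t\equiv3/4$ modulo $1$. So $t_0\equiv3/4$ by \eqref{small}, and $z=1/2$ by the
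first inequality of \eqref{outside}. This means that $(p(X),q(X))$ is the
midpoint of two consecutive points of a column of the second kind. Hence there is
an $S$ with $s_1=1$ such that $W=X-S$ satisfies
$$
w_1=-\tfrac23,\qquad p(W)=0,\qquad q(W)=-\tfrac12 .
$$
Solving these equations we find $W=-\frac13A$.
\end{proof}

\section{The Lowest Points}
\begin{theorem}\label{main}
For every $\tau=X+iY\in\F_2$ we have $\det Y\geq2/3$. Equality holds if and only
if $\tau=\beta$ or $\tau=-\bar\beta$.
\end{theorem}

\begin{proof}
By Lemma \ref{bolza} it suffices to show that a point $\tau\in\F_2$ with
$\det Y\leq2/3$ is one of these two. Replacing $\tau$ by $-\bar\tau$ if
necessary, we may assume that $x_1\geq0$. Choose $\lambda\geq1$ such that
$Y'=\lambda Y$ has determinant $2/3$. Then $Y'$ is reduced, and by
\eqref{rankone} the pair $(X,Y')$ satisfies \eqref{setting}. Lemma
\ref{ellipsoid} and \eqref{ranktwo} give
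$$
M_{Y'}(X-S)=M_Y(X-S)\geq|\det(\tau-S)|-\det Y\geq\tfrac13
$$
for all integral symmetric $S$. Proposition \ref{covering} now shows that
$Y'=\operatorname{Im}\beta$ and, in view of (iii), that
$X=\operatorname{Re}\beta$. Then \eqref{rankone} reads
$\frac19+\frac8{9\lambda^2}\geq1$. So $\lambda=1$ and $\tau=\beta$.
\end{proof}

The theorem also yields the two other constants mentioned in the introduction.

\begin{corollary}\label{constants}
For every $\tau\in\F_2$ we have $\tr Y^{-1}\leq2\sqrt2$, and the smallest
eigenvalue of $Y$ is at least $\sqrt2/3$. In both cases equality holds exactly at
$\beta$ and $-\bar\beta$. In particular $\kappa_2=2\sqrt2$.
\end{corollary}

\begin{proof}
Put $D=\det Y$, $\varepsilon=\sqrt2/3$ and $v=y_1/\varepsilon$. Then
$D\geq3\varepsilon^2$ by Theorem \ref{main}, and $v>9/5$ because
$y_1\geq\sqrt3/2$. Note that $2\sqrt2=4/(3\varepsilon)$. From (ii) we get
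\begin{equation}\label{trace}
y_1+y_2=y_1+\frac{y_{12}^2+D}{y_1}\leq\frac54\,y_1+\frac D{y_1} .
\end{equation}

Suppose first that $v>2$. The smallest eigenvalue of $Y$ is at least
$y_1-y_{12}\geq y_1/2>\varepsilon$. Using $D\geq\frac34y_1^2$ in \eqref{trace} we
find
$$
\tr Y^{-1}=\frac{y_1+y_2}D\leq\frac8{3y_1}<\frac4{3\varepsilon}.
$$

Now let $v\leq2$. Using $D\geq3\varepsilon^2$ and \eqref{trace} we find
$$
\frac43-\varepsilon\tr Y^{-1}\geq\frac43-\frac{5v}{12}-\frac1v
=\frac{(2-v)(5v-6)}{12\,v}\geq0
$$
and
$$
\det(Y-\varepsilon1_2)\geq D\Big(1-\frac1v\Big)-\frac54\,\varepsilon^2v+\varepsilon^2
\geq\varepsilon^2\,\frac{(2-v)(5v-6)}{4v}\geq0 .
$$
Since $y_1>\varepsilon$, the matrix $Y-\varepsilon1_2$ is positive semi-definite.
Equality in either estimate forces $D=2/3$, so that $\tau$ is $\beta$ or
$-\bar\beta$. At these points $Y$ has the eigenvalues $\varepsilon$ and
$3\varepsilon$, and both bounds are attained.
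\end{proof}

The table compares these values with the classical bounds that follow from (ii)
and $y_1\geq\sqrt3/2$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & classical bound & exact value\\
\hline
minimum of $\det Y$ & $9/16$ & $2/3$\\
maximum of $\tr Y^{-1}$ & $16/(3\sqrt3)$ & $2\sqrt2$\\
minimum of the smallest eigenvalue & $\sqrt3/4$ & $\sqrt2/3$\\
\hline
\end{tabular}
\end{center}

\section{Lagrangian Sublattices}
A symplectic lattice of rank $2g$ is a lattice $\Lambda$ in a positive definite
Hermitian space of dimension $g$ on which the imaginary part of the Hermitian
form is integral and unimodular. The real part makes $\Lambda$ a Euclidean
lattice of determinant $1$, with dual lattice $i\Lambda$. A sublattice $L$ of
rank $g$ is called Lagrangian if the imaginary part vanishes on it. We write
$\det L$ for its Gram determinant and put
$$
h_g=\sup_\Lambda\ \min_{L\text{ Lagrangian}}\ \det L .
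$$
This is Watanabe's Hermite constant \cite{Watanabe} of $\mathrm{Sp}(2g)$ over
$\QQ$ for the Pl\"ucker embedding of the Lagrangian Grassmannian, with its
standard height.

Every symplectic lattice is isomorphic to $\ZZ^g+\tau\ZZ^g$ with the Hermitian
form $Y^{-1}$ for some $\tau\in\mathfrak H_g$. Here $\ZZ^g$ is a Lagrangian
sublattice of determinant $1/\det Y$. The group $\Gamma_g$ acts transitively on
the primitive Lagrangian sublattices, so their determinants are the numbers
$1/\det\operatorname{Im}(\gamma\tau)$. Hence $1/h_g$ is the infimum of $\det Y$
on $\F_g$. For example, $h_1=2/\sqrt3$. Theorem \ref{main} and Lemma \ref{bolza}
can now be restated as follows.

\begin{corollary}\label{hermite}
We have $h_2=3/2$. Equivalently, every principally polarized abelian surface,
with the flat metric defined by its polarization, contains a Lagrangian subtorus
of area at most $\sqrt{3/2}$. It contains one of strictly smaller area unless it
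is the Jacobian of the Bolza curve.
\end{corollary}

\begin{remark}
In higher degree one can use Hermite's inductive argument. Let $w$ be a shortest
non-zero vector of $\Lambda$. The orthogonal projection of
$\Lambda\cap(iw)^\perp$ to $(\CC w)^\perp$ has kernel $\ZZ w$, and its image is a
symplectic lattice of rank $2g-2$. The inverse image of a Lagrangian sublattice
$L'$ is Lagrangian, of determinant $|w|^2\det L'$. As $\Lambda$ is isometric to
its dual, $|w|^2$ is at most the Berg\'e--Martinet constant $\gamma'_{2g}$. Thus
$$
h_g\leq\gamma'_{2g}\,h_{g-1}.
$$
It is known that $\gamma_4'=\sqrt2$, $\gamma_6'=\sqrt{8/3}$ and $\gamma_8'=2$,
see \cite{PY2}. For $g=2$ this gives the bound $\det Y\geq\sqrt{3/8}$ quoted in
the introduction. Starting instead from Corollary \ref{hermite} we obtain
$$
\det Y\geq1/\sqrt6\quad\text{on }\F_3,\qquad
\det Y\geq1/\sqrt{24}\quad\text{on }\F_4 .
$$
We do not know the exact minima in these degrees.
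\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} P.\ Buser, P.\ Sarnak: On the period matrix of a Riemann surface of
large genus (with an appendix by J.\,H.\ Conway and N.\,J.\,A.\ Sloane).
Invent.\ Math.\ {\bf 117} (1994), 27--56.

\bibitem{Cohn} H.\ Cohn: On the shape of the fundamental domain of the Hilbert
modular group. Proc.\ Sympos.\ Pure Math.\ {\bf 8} (1965), 190--202.

\bibitem{Gottschling} E.\ Gottschling: Explizite Bestimmung der Randfl\"achen des
Fundamentalbereiches der Modulgruppe zweiten Grades. Math.\ Ann.\ {\bf 138}
(1959), 103--124.

\bibitem{Goetzky} F.\ G\"otzky: \"Uber eine zahlentheoretische Anwendung von
Modulfunktionen zweier Ver\"anderlicher. Math.\ Ann.\ {\bf 100} (1928), 411--437.

\bibitem{HOY} T.\ Hayata, T.\ Oda, T.\ Yatougo: Zero cells of the
Siegel--Gottschling fundamental domain of degree 2. Exp.\ Math.\ {\bf 21} (2012),
266--279.

\bibitem{KKK} C.\ Klein, A.\ Kokotov, D.\ Korotkin: Extremal properties of the
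determinant of the Laplacian in the Bergman metric on the moduli space of genus
two Riemann surfaces. Math.\ Z.\ {\bf 261} (2009), 73--108.

\bibitem{Klingen} H.\ Klingen: Introductory Lectures on Siegel Modular Forms.
Cambridge University Press, 1990.

\bibitem{PY1} C.\ Poor, D.\,S.\ Yuen: Linear dependence among Siegel modular
forms. Math.\ Ann.\ {\bf 318} (2000), 205--234.

\bibitem{PY2} C.\ Poor, D.\,S.\ Yuen: The Berg\'e--Martinet constant and slopes
of Siegel cusp forms. Bull.\ London Math.\ Soc.\ {\bf 38} (2006), 913--924.

\bibitem{Rankin} R.\,A.\ Rankin: On positive definite quadratic forms.
J.\ London Math.\ Soc.\ {\bf 28} (1953), 309--314.

\bibitem{Siegel} C.\,L.\ Siegel: Einf\"uhrung in die Theorie der Modulfunktionen
$n$-ten Grades. Math.\ Ann.\ {\bf 116} (1939), 617--657.

\bibitem{Watanabe} T.\ Watanabe: On an analog of Hermite's constant.
J.\ Lie Theory {\bf 10} (2000), 33--52.

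\end{thebibliography}

\end{document}
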